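\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathscr A}
\newcommand{\BB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}
\newcommand{\LL}{\mathscr L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\MM}{\mathcal M}
\newcommand{\under}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\units}{^{(0)}}
\newcommand{\lip}[2]{{}_L\langle #1,#2\rangle}
\newcommand{\rip}[2]{\langle #1,#2\rangle_R}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Orbit Bundles and Symmetric Imprimitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
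We give a short proof of the Symmetric Action theorem of Kaliszewski,
Muhly, Quigg, and Williams, which extends Raeburn's symmetric
imprimitivity theorem to Fell bundles over groupoids. The two
semidirect products in the theorem and the equivalence between them
are corners of a single orbit bundle, so the axioms for an equivalence
become instances of the axioms for a Fell bundle.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the Symmetric Action theorem of
Kaliszewski, Muhly, Quigg, and Williams \cite[Theorem~3.1]{kmqw}. That
theorem starts from commuting free and proper actions of locally
compact groups $G$ and $H$ on a Fell bundle $\AA$ over a groupoid. It
asserts that $\AA$ itself, with explicit operations, is an equivalence
between the Fell bundles $\AA/H\rtimes G$ and $H\ltimes G\under\AA$.

The prototype is Green's Morita equivalence between
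$C_0(X/H)\rtimes G$ and $C_0(G\under X)\rtimes H$, published by Rieffel
in \cite{rie}. Raeburn \cite{rae} added a coefficient $C^*$-algebra.
Muhly, Renault, and Williams \cite{mrw} explained Green's theorem by an
equivalence of groupoids. Muhly and Williams \cite{mw}, following a
proposal of Yamagami, then proved that equivalent Fell bundles have
Morita equivalent $C^*$-algebras. This reduces many imprimitivity
theorems to finding an equivalence of Fell bundles, which is what the
Symmetric Action theorem provides.

The proof in \cite{kmqw} assembles the equivalence in stages. After the
orbit bundles are constructed, free and proper actions on groupoids and
on Fell bundles are classified by means of a theorem of Palais. The
classification and a theory of covariant actions yield the two module
actions. Then the groupoid equivalence is established, and finally the
bundle axioms are checked in six steps. Hall, Kaliszewski, Quigg, and
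Williams \cite{hkqw} use such a classification to extend the one-sided
case to actions of groupoids. Duwenig and Li \cite[Theorem~6.1]{dl}
extend the symmetric theorem to self-similar actions, again by
constructing the groupoid equivalence and then verifying the bundle
axioms. Duwenig \cite{duw} offers another route to results of this
kind: one checks the axioms on one side, and a general existence
theorem supplies a bundle of compact operators on the other.

Our proof keeps only the first of these stages, which is needed even to
state the theorem. Let $T=G\sqcup H$, where each group translates its
own copy and fixes the other pointwise. The product $T\times\AA\times T$
of $\AA$ with the pair groupoid of $T$ is a Fell bundle on which
$G\times H$ acts freely and properly. The partition of $T$ cuts the
orbit bundle into four corners:
\[
(G\times H)\under(T\times\AA\times T)\;\cong\;
\begin{pmatrix}
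\AA/H\rtimes G&\AA\\
\AA^*&H\ltimes G\under\AA
\end{pmatrix},
\]
where $\AA^*$ stands for the adjoints of the upper right corner. Both
module actions and both inner products come from the multiplication of
this one bundle. They are therefore well defined and continuous, and
the identities between them follow from associativity and
$(ab)^*=b^*a^*$. The groupoid equivalence is obtained at the same time.
No classification of principal actions and no theory of covariant
actions is needed.

The ingredients have well-known sources. The description of Morita
equivalence by corners is due to Brown, Green, and Rieffel \cite{bgr}.
Closest to our argument is the linking bundle of Sims and Williams
\cite[Section~3]{sw}. They build it from a given equivalence, whereas
we construct it first and read off the equivalence. Our description of
the diagonal corners is a bundle analogue of the identification of a
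crossed product by a proper action with a generalized fixed-point
algebra of $B\otimes\mathcal K(L^2(G))$; see \cite[Theorem~2.14]{ee}
and \cite{be}. The group $G\times H$ also appears in those proofs of
symmetric imprimitivity that compose two one-sided equivalences, such
as \cite{cmw,hrw}. What we add is the use of the space $G\sqcup H$ to
obtain all four corners from one quotient.

Section~\ref{symmetric} contains the proof. It relies only on the
definitions and on the construction of orbit bundles, which is carried
out in Appendix~\ref{quotients}. The passage to $C^*$-algebras and the
deduction of Raeburn's theorem in Section~\ref{raeburn} follow
\cite{kmqw}; as there, they use the theorem of Muhly and Williams.

\section{Preliminaries}\label{prelim}

Groups, groupoids, and base spaces of bundles are second countable,
locally compact, and Hausdorff, and groupoids have open range maps. In
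\cite{kmqw} groupoids also carry Haar systems (which forces the range
maps to be open) and bundles are separable. Our proof uses neither
assumption, and Corollary~\ref{morita} shows that both pass to the
objects in the theorem.

A \emph{Banach bundle} is a continuous open surjection $p:\BB\to Y$
whose fibres $B(y)$ are Banach spaces, such that addition and scalar
multiplication are continuous, the norm is upper semicontinuous, and
the \emph{tubes}
\[
N(W,\varepsilon)=\{b\in\BB:p(b)\in W,\ \|b\|<\varepsilon\},
\qquad W\ni y\text{ open},\ \varepsilon>0,
\]
form a neighborhood base at the zero of $B(y)$. It is \emph{separable}
if the Banach space $\Gamma_0(\BB)$ of continuous sections vanishing at
infinity is separable. We write $p$ for every bundle projection, and
abbreviate $r(p(b))$ to $r(b)$, and so on.

A \emph{Fell bundle} \cite[Definition~1.1]{mw} is a Banach bundle $\BB$
over a groupoid $\YY$ with a continuous bilinear associative
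multiplication and a continuous conjugate-linear involution. These
cover multiplication and inversion in $\YY$ and satisfy
$(ab)^*=b^*a^*$. They must make the fibres over units into
$C^*$-algebras, and each $B(y)$ into a $B(r(y))$--$B(s(y))$
imprimitivity bimodule with inner products $ab^*$ and $a^*b$. In
particular $\|ab\|^2=\|b^*(a^*a)b\|\le\|a\|^2\|b\|^2$.

An \emph{action} of a group $K$ on $\BB$ consists of continuous actions
on $\YY$ and $\BB$ for which $p$ is equivariant. The first is by
groupoid automorphisms, and the second is by fibrewise linear
isometries preserving products and adjoints. It is called \emph{free
and proper} if the action on $\YY$ is. In that case
$K\under\BB\to K\under\YY$ is a Fell bundle whose operations are
computed on representatives (Proposition~\ref{orbit}).

For a left action of $G$, or a right action of $H$, the
\emph{semidirect products} $\BB\rtimes G$ and $H\ltimes\BB$ are the
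Banach bundles $\BB\times G\to\YY\times G$ and
$H\times\BB\to H\times\YY$ with the operations
\begin{align*}
(a,t)(b,t')&=\bigl(a(t\cdot b),tt'\bigr),&
(a,t)^*&=(t\inv\cdot a^*,t\inv),\\
(h,a)(h',b)&=\bigl(hh',(a\cdot h')b\bigr),&
(h,a)^*&=(h\inv,a^*\cdot h\inv).
\end{align*}
A product is defined when its right-hand side is. The same formulas,
with inverses for adjoints, define the base groupoids $\YY\rtimes G$
and $H\ltimes\YY$.

Finally, let $\BB\to\YY_1$ and $\CC\to\YY_2$ be Fell bundles. A
\emph{$\YY_1$--$\YY_2$ equivalence} is a space $Z$ with commuting free
and proper actions of $\YY_1$ on the left and $\YY_2$ on the right,
whose fibring maps $\rho:Z\to\YY_1\units$ and $\sigma:Z\to\YY_2\units$
are open and induce homeomorphisms $Z/\YY_2\cong\YY_1\units$ and
$\YY_1\under Z\cong\YY_2\units$. A \emph{$\BB$--$\CC$ equivalence}
\cite[Definition~6.1]{mw} is a Banach bundle $\EE$ over such a $Z$ with
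the following structure.
\begin{enumerate}
\item[(a)] There are commuting actions of $\BB$ on the left of $\EE$
and $\CC$ on the right. They are continuous, bilinear, associative, and
submultiplicative for the norms, and they cover the actions on $Z$.

\item[(b)] There are continuous sesquilinear inner products
$\lip ab\in\BB$, defined when $\sigma(a)=\sigma(b)$, and
$\rip ab\in\CC$, defined when $\rho(a)=\rho(b)$. For $a,b,c\in\EE$,
$m\in\BB$, and $n\in\CC$, whenever the expressions make sense,
\begin{gather*}
p(\lip ab)\cdot p(b)=p(a),\qquad p(a)\cdot p(\rip ab)=p(b),\\
\lip ab^*=\lip ba,\qquad \rip ab^*=\rip ba,\\
\lip{m\cdot a}b=m\,\lip ab,\qquad \rip a{b\cdot n}=\rip ab\,n,\\
\lip ab\cdot c=a\cdot\rip bc.
\end{gather*}

\item[(c)] These operations make each $E(z)$ into a
$B(\rho(z))$--$C(\sigma(z))$ imprimitivity bimodule.
\end{enumerate}

\section{The Symmetric Action theorem}\label{symmetric}

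\begin{thm}[{\cite[Theorem~3.1]{kmqw}}]\label{main}
Let $\AA\to\XX$ be a Fell bundle with a left action of a group $G$ and
a right action of a group $H$. Suppose that each action is free and
proper and that the two commute. Then $\AA$ is an
$(\AA/H\rtimes G)$--$(H\ltimes G\under\AA)$ equivalence, with the
operations
\begin{alignat*}{3}
&\textup{(i)}\quad&(a\cdot H,t)\cdot b&=a(t\cdot b)
  &\qquad&\text{if }s(a)=r(t\cdot b),\\
&\textup{(ii)}\quad&\lip ab&=\bigl(a(t\cdot b^*)\cdot H,t\bigr)
  &&\text{if }s(a)=t\cdot s(b),\\
&\textup{(iii)}\quad&a\cdot(h,G\cdot b)&=(a\cdot h)b
  &&\text{if }s(a\cdot h)=r(b),\\
&\textup{(iv)}\quad&\rip ab&=\bigl(h,G\cdot(a^*\cdot h)b\bigr)
  &&\text{if }r(a)\cdot h=r(b).
\end{alignat*}
\end{thm}

Here $G$ acts on $\AA/H$ by $t\cdot(a\cdot H)=(t\cdot a)\cdot H$, and
$H$ acts on $G\under\AA$ in the same way. An element $t\in G$ as in
(ii) exists exactly when $G\cdot s(a)=G\cdot s(b)$, and it is unique by
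freeness. The same goes for $h\in H$ in (iv).

We first record the familiar fact that an off-diagonal corner is an
equivalence. For a Fell bundle $\LL\to\MM$ and sets
$U,V\subset\MM\units$, put $\MM^U_V=r\inv(U)\cap s\inv(V)$ and
$\LL^U_V=p\inv(\MM^U_V)$.

\begin{lem}\label{corner}
Let $\LL\to\MM$ be a Fell bundle, and let $\MM\units=U\sqcup V$ be a
partition into open sets such that $r(\MM^U_V)=U$ and $s(\MM^U_V)=V$.
Then $\LL^U_V$ is an $\LL^U_U$--$\LL^V_V$ equivalence. Its fibring maps
are $r$ and $s$, its actions are given by multiplication, and its inner
products are $\lip ab=ab^*$ and $\rip ab=a^*b$.
\end{lem}

\begin{proof}
The set $Z=\MM^U_V$ is open in $\MM$, so $r:Z\to U$ and $s:Z\to V$ are
continuous open surjections. The map $(x,z)\mapsto(xz,z)$ is a
homeomorphism from the set of composable pairs in $\MM^U_U\times Z$
onto the closed subset $\{(w,z):s(w)=s(z)\}$ of $Z\times Z$, with
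inverse $(w,z)\mapsto(wz\inv,z)$. Hence $\MM^U_U$ acts freely and
properly on $Z$, and its orbits are the fibres of $s$. Since $s$ is
open, it induces a homeomorphism $\MM^U_U\under Z\cong V$. The same
argument applies on the right, and the two actions commute by
associativity. So $Z$ is an equivalence of groupoids.

The operations on $\LL^U_V$ inherit continuity, the linearity
properties, and the norm inequality from $\LL$. The identities in (a)
and (b) hold because multiplication in $\LL$ is associative, $*$ is an
involution reversing products, and $p$ carries products to products and
adjoints to inverses. Condition (c) is the imprimitivity axiom for
$\LL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct a Fell bundle to which the lemma applies, identify its
corners, and read off the formulas.

\begin{step}
Let $T=G\sqcup H$ be the topological disjoint union, and let $e\in G$
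and $f\in H$ be the identity elements. Let $G$ act on the left of $T$,
by translation on $G$ and trivially on $H$. Let $H$ act on the right of
$T$, by translation on $H$ and trivially on $G$. The operations
\[
(i,a,j)(j,b,k)=(i,ab,k),\qquad (i,a,j)^*=(j,a^*,i)
\]
make $T\times\AA\times T$ into a Fell bundle over
$T\times\XX\times T$, the product of $\XX$ with the pair groupoid of
$T$. Its fibre over $(i,x,j)$ is a copy of $A(x)$. The group
$K=G\times H$ acts on this Fell bundle by
\[
(t,h)\cdot(i,a,j)
=(t\cdot i\cdot h\inv,\ t\cdot a\cdot h\inv,\ t\cdot j\cdot h\inv).
\]

This action is free and proper. By symmetry it is enough to check this
on the invariant open and closed set where $i\in G$. If $(t,h)$ fixes
$(i,x,j)$, then $ti=i$, so $t=e$; then $x\cdot h\inv=x$, so $h=f$. If
$(i_n,x_n,j_n)$ and $(t_n,h_n)\cdot(i_n,x_n,j_n)$ both converge, then
$t_n=(t_ni_n)i_n\inv$ converges. Hence $x_n\cdot h_n\inv$ converges,
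and since $H$ acts properly, $(h_n)$ has a convergent subsequence.

Let $\LL\to\MM$ be the orbit bundle given by Proposition~\ref{orbit},
and write $[i,a,j]$ for the orbit of $(i,a,j)$. Thus
\begin{equation}\label{slide}
[i,a,j]=[t\cdot i,\,t\cdot a,\,t\cdot j]=[i\cdot h,\,a\cdot h,\,j\cdot h]
\qquad(t\in G,\ h\in H).
\end{equation}
The units of $\MM$ are the orbits $[i,u,i]$ with $u\in\XX\units$. Those
with $i\in G$ form an open set $U$, and those with $i\in H$ form the
complementary open set $V$. For $i\in G$ and $j\in H$, the element
$[i,u,j]$ of $\MM^U_V$ has range $[i,u,i]$ and source $[j,u,j]$. So
Lemma~\ref{corner} applies, and $\LL^U_V$ is an
$\LL^U_U$--$\LL^V_V$ equivalence.
\end{step}

\begin{step}
Define maps
\begin{align*}
\AA/H\rtimes G&\to\LL^U_U,&(a\cdot H,t)&\mapsto[e,a,t],\\
\AA&\to\LL^U_V,&a&\mapsto[e,a,f],\\
H\ltimes G\under\AA&\to\LL^V_V,&(h,G\cdot a)&\mapsto[h,a,f].
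\end{align*}
They are well defined by \eqref{slide}. Their inverses send $[i,a,j]$
to
\[
\bigl((i\inv\cdot a)\cdot H,\ i\inv j\bigr),\qquad
i\inv\cdot a\cdot j\inv,\qquad
\bigl(ij\inv,\ G\cdot(a\cdot j\inv)\bigr),
\]
respectively; these expressions are constant on $K$-orbits. All six
maps are continuous on representatives, so they are continuous by (T1)
of Appendix~\ref{quotients}. The same formulas give homeomorphisms of
the base spaces. On each fibre the maps are the identity of some
$A(x)$. Hence they are isomorphisms of Banach bundles.

The elements $[e,a,t]$ and $[e,b,t']$ are composable exactly when
$s(a)\cdot H=r(t\cdot b)\cdot H$, which is also the condition for
composability in $\AA/H\rtimes G$. Choosing $a$ in its $H$-orbit so
that $s(a)=r(t\cdot b)$, we get
\begin{align*}
[e,a,t][e,b,t']&=[e,a,t][t,t\cdot b,tt']=[e,a(t\cdot b),tt'],\\
[e,a,t]^*&=[t,a^*,e]=[e,t\inv\cdot a^*,t\inv].
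\end{align*}
Likewise $[h,a,f]$ and $[h',b,f]$ are composable exactly when
$G\cdot s(a\cdot h')=G\cdot r(b)$. Choosing $b$ in its $G$-orbit so
that $s(a\cdot h')=r(b)$, we get
\begin{align*}
[h,a,f][h',b,f]&=[hh',a\cdot h',h'][h',b,f]=[hh',(a\cdot h')b,f],\\
[h,a,f]^*&=[f,a^*,h]=[h\inv,a^*\cdot h\inv,f].
\end{align*}
These are the semidirect-product operations, and the same computations
hold in $\MM$. So the two semidirect products are Fell bundles,
isomorphic to $\LL^U_U$ and $\LL^V_V$. By Step~1, $\AA$ is an
equivalence between them, with $\rho(x)=(r(x)\cdot H,e)$ and
$\sigma(x)=(f,G\cdot s(x))$.
\end{step}

\begin{step}
Under the conditions stated in (i)--(iv), respectively, the rule
\eqref{slide} gives
\begin{alignat*}{2}
[e,a,t][e,b,f]&=[e,a,t][t,t\cdot b,f]&&=[e,a(t\cdot b),f],\\
[e,a,f][e,b,f]^*&=[e,a,f][f,t\cdot b^*,t]&&=[e,a(t\cdot b^*),t],\\
[e,a,f][h,b,f]&=[e,a\cdot h,h][h,b,f]&&=[e,(a\cdot h)b,f],\\
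[e,a,f]^*[e,b,f]&=[h,a^*\cdot h,e][e,b,f]&&=[h,(a^*\cdot h)b,f].
\end{alignat*}
With the identifications of Step~2, these are the formulas
(i)--(iv).\qedhere
\end{step}
\end{proof}

To pass to $C^*$-algebras we use the same two results as \cite{kmqw}.
The first is \cite[Theorem~6.4]{mw}: equivalent separable Fell bundles
over groupoids with Haar systems have Morita equivalent full
$C^*$-algebras. The second is \cite[Theorem~7.1]{kmqw1}: if $G$ acts on
a separable Fell bundle $\BB\to\YY$ and leaves the Haar system of $\YY$
invariant, then $\alpha_t(\varphi)(y)=t\cdot\varphi(t\inv\cdot y)$
defines an action on $C^*(\BB)$, and
$C^*(\BB\rtimes G)\cong C^*(\BB)\rtimes_\alpha G$.

\begin{cor}\label{morita}
In Theorem~\ref{main}, suppose that $\AA$ is separable and that $\XX$
has a Haar system $\lambda$. Then both semidirect products are
separable, their base groupoids have Haar systems, and there is a
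Morita equivalence
\[
C^*(\AA/H\rtimes G)\sim C^*(H\ltimes G\under\AA).
\]
If $\lambda$ is invariant under $G$ and $H$, this becomes
\[
C^*(\AA/H)\rtimes G\sim C^*(G\under\AA)\rtimes H.
\]
\end{cor}

\begin{proof}
Second countability passes to orbit spaces and finite products, so
separability follows from Lemma~\ref{separable}. If $\mu$ is a Radon
measure on $T$ with full support, then the measures
$\lambda^u\times\mu$ on $\{i\}\times r\inv(u)\times T$ form a Haar
system on $T\times\XX\times T$. Lemma~\ref{haar} gives a Haar system on
$\MM$, and this restricts to the open subgroupoids $\MM^U_U$ and
$\MM^V_V$. Now the first quoted result applies.

If $\lambda$ is invariant, then by Lemma~\ref{haar} its images are Haar
systems on $\XX/H$ and $G\under\XX$, invariant under $G$ and $H$
respectively. So the second quoted result applies. For the right
action, use the isomorphism $(h,b)\mapsto(b\cdot h\inv,h)$ of
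$H\ltimes\BB$ onto $\BB\rtimes H$, where $h\cdot b=b\cdot h\inv$.
\end{proof}

Taking $H$ trivial gives the one-sided versions: $\AA$ is an
$(\AA\rtimes G)$--$(G\under\AA)$ equivalence, and for an invariant Haar
system $C^*(\AA)\rtimes G\sim C^*(G\under\AA)$.

\section{Raeburn's theorem}\label{raeburn}

Let $G$ and $H$ have commuting free and proper actions on the left and
right of a space $X$, and commuting actions $\alpha$ and $\beta$ on a
separable $C^*$-algebra $B$. The algebra $\ind_H^XB$ consists of the
continuous maps $\varphi:X\to B$ with
$\varphi(x\cdot h)=\beta_h\inv(\varphi(x))$ whose norm vanishes at
infinity on $X/H$. The group $G$ acts on it by
$(t\cdot\varphi)(x)=\alpha_t(\varphi(t\inv\cdot x))$. Similarly
$\ind_G^XB$ is defined by $\varphi(t\cdot x)=\alpha_t(\varphi(x))$, and
$H$ acts on it by $(h\cdot\varphi)(x)=\beta_h(\varphi(x\cdot h))$.

\begin{cor}[{\cite[Theorem~1.1]{rae}}]
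The crossed products $(\ind_H^XB)\rtimes G$ and $(\ind_G^XB)\rtimes H$
are Morita equivalent.
\end{cor}

\begin{proof}
Regard $X$ as a groupoid of units, with point masses as its Haar
system. Apply Corollary~\ref{morita} to $\AA=B\times X$, with
$t\cdot(b,x)\cdot h=(\alpha_t\beta_h\inv(b),t\cdot x\cdot h)$. Each
section of $\AA/H$ has the form $x\cdot H\mapsto(\varphi(x),x)\cdot H$
for a unique $\varphi$ satisfying
$\varphi(x\cdot h)=\beta_h\inv(\varphi(x))$. If $\varphi$ is
continuous, so is the section. The converse holds because the map
$\bigl((b,y)\cdot H,\ y\cdot h\bigr)\mapsto\beta_h\inv(b)$ is
continuous, by (T1) and (T2) below. Thus
$C^*(\AA/H)=\Gamma_0(\AA/H)\cong\ind_H^XB$, and this isomorphism is
$G$-equivariant. The other side is symmetric.
\end{proof}

\appendix

\section{Bundle constructions}

Only the first subsection is used in the proof of Theorem~\ref{main}.
The other two contain standard facts needed for
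Corollary~\ref{morita}.

\subsection{Quotients}\label{quotients}

We use two facts from general topology.
\begin{enumerate}
\item[(T1)] The orbit map of a continuous group action is a continuous
open surjection. This class of maps is closed under finite products and
under restriction to the full preimage of a subset, and its members are
quotient maps. So a map defined on a subset of a product of orbit
spaces is continuous if it is continuous as a function of
representatives.

\item[(T2)] If $K$ acts freely and properly on a locally compact
Hausdorff space $Y$, then $(k,y)\mapsto(k\cdot y,y)$ is a proper
continuous injection, hence a homeomorphism onto a closed set
$R\subset Y\times Y$. So $K\under Y$ is Hausdorff, and the map
$\delta:R\to K$ defined by $x=\delta(x,y)\cdot y$ is continuous.
\end{enumerate}

The following construction is in the appendix of \cite{kmqw}; see also
\cite[Section~4]{hkqw}. It applies equally to right actions.

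\begin{prop}\label{orbit}
Let $K$ act freely and properly on a Fell bundle $\BB\to\YY$, and
denote orbits by square brackets. Then $K\under\YY$ is a groupoid and
$K\under\BB$ is a Fell bundle over it, with $p[b]=[p(b)]$ and
\[
[x][y]=[xy],\quad [y]\inv=[y\inv],\quad [a][b]=[ab],\quad [b]^*=[b^*],
\]
where products are computed on composable representatives. For each
$y\in\YY$, the map $b\mapsto[b]$ is a linear isometry of $B(y)$ onto
the fibre over $[y]$. An action of another group on $\BB$ that commutes
with that of $K$ descends to $K\under\BB$.
\end{prop}

\begin{proof}
Put $r[y]=[r(y)]$ and $s[y]=[s(y)]$. By freeness, an orbit in $\YY$ or
$\BB$ with range $[u]$ has exactly one member with range $u$. Hence
every composable string of orbits lifts to a composable string of
representatives, and the lift is unique up to translating the whole
string by one element of $K$. So the products are well defined, and the
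groupoid axioms, associativity, and $(ab)^*=b^*a^*$ pass to the
quotient.

Freeness also shows that $b\mapsto[b]$ maps $B(y)$ bijectively onto the
fibre over $[y]$. We use it to transport the Banach space structure.
The result does not depend on the representative $y$, because $K$ acts
by linear isometries. These bijections preserve products and adjoints.
So the linearity properties of the operations, the $C^*$-axiom, and the
imprimitivity axiom also pass to the quotient.

It remains to treat the topology. By (T1) and (T2), $K\under\YY$ is
second countable, locally compact, and Hausdorff. The induced maps $p$
and $r$ are continuous and open, because the original maps and the
orbit maps are. The orbit map carries the tube $N(W,\varepsilon)$ onto
the tube $N([W],\varepsilon)$. Hence the tubes in $K\under\BB$ are
open, which makes the norm upper semicontinuous, and they form
neighborhood bases at the zero elements. Inversion, involution, and
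scalar multiplication are continuous by (T1). In terms of arbitrary
representatives, sums and products are given by
\[
[a]+[b]=\bigl[a+\delta(p(a),p(b))\cdot b\bigr],\qquad
[a][b]=\bigl[a\bigl(\delta(s(a),r(b))\cdot b\bigr)\bigr],
\]
and the second formula also holds in $K\under\YY$. So these operations
are continuous by (T2) and (T1). Finally, a commuting action preserves
all of this structure, and the induced actions on the orbit spaces are
continuous by (T1).
\end{proof}

\subsection{Separability}

We use the fact that every element of a Banach bundle over a locally
compact Hausdorff space is a value of a continuous section
\cite[Corollary~2.10]{laz}. Multiplying by a scalar function, we may
take the section to have compact support.

\begin{lem}\label{separable}
A Banach bundle $\BB\to Y$ is separable if and only if the space $\BB$
is second countable.
\end{lem}

\begin{proof}
Adding a continuous section $\varphi$ is a homeomorphism of $\BB$. So
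the sets $\varphi+N(W,\varepsilon)$ with $y\in W$ form a base of open
neighborhoods at $\varphi(y)$. If $\BB$ is separable, we therefore get
a countable base by taking $\varphi$ in a countable dense subset of
$\Gamma_0(\BB)$, $W$ in a countable base for $Y$, and $\varepsilon$
rational.

Conversely, take a countable base $\mathcal O$ for $\BB$ that is closed
under finite unions, and compact sets $C_1\subset C_2\subset\cdots$
whose interiors cover $Y$. For each $m$ and each $O\in\mathcal O$
choose, if there is one, a continuous section $\psi_{m,O}$ that
vanishes off $C_m$ and maps $C_m$ into $O$. Let $\varphi$ be a
continuous section vanishing off $C_m$, and let $\varepsilon>0$. By
compactness, $\varphi(C_m)\subset O\subset\varphi+N(Y,\varepsilon)$ for
some $O\in\mathcal O$. Then $\psi_{m,O}$ exists and
$\|\varphi-\psi_{m,O}\|_\infty\le\varepsilon$. Compactly supported
sections are dense in $\Gamma_0(\BB)$, so the $\psi_{m,O}$ are dense as
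well.
\end{proof}

\subsection{Haar systems}

\begin{lem}\label{haar}
Let $K$ act freely and properly by automorphisms on a groupoid $\YY$
with Haar system $\lambda$. Then $K\under\YY$ has a Haar system
$\dot\lambda$. If $\lambda$ is $K$-invariant, we may take
$\dot\lambda^{[u]}$ to be the image of $\lambda^u$.
\end{lem}

\begin{proof}
The action on $\YY\units$ is proper with paracompact orbit space. So
there is a continuous $c:\YY\units\to[0,\infty)$ such that
$\int_Kc(k\inv\cdot u)\,dk=1$ for all $u$, and $\supp c\cap K\cdot D$
is compact for every compact $D$
\cite[Chap.~VII, \S2, no.~4, Proposition~8]{bou}.

Given $\varphi\in C_c(K\under\YY)$, put $F(y)=c(s(y))\varphi([y])$, and
choose a compact $C\subset\YY$ with $\supp\varphi\subset[C]$. If
$y\in C$ and $F(k\cdot y)\ne0$, then $k\cdot s(y)$ lies in
$\supp c\cap K\cdot s(C)$, and properness confines $k$ to a compact
set. Hence $F\in C_c(\YY)$, and $u\mapsto\lambda^u(F)$ belongs to
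$C_c(\YY\units)$. Define
\[
\dot\lambda^{[u]}(\varphi)=\int_K\lambda^{k\inv\cdot u}(F)\,dk.
\]
This depends only on $[u]$, and it is continuous in $u$ by properness.
The support of $\dot\lambda^{[u]}$ is $r\inv([u])$, since $c$ does not
vanish identically on any orbit.

For left invariance, let $x\in\YY$. If $r(y)=k\inv\cdot s(x)$, then
\[
c(s(y))\,\varphi([x][y])=F\bigl((k\inv\cdot x)y\bigr).
\]
The integral of this function against $\lambda^{k\inv\cdot s(x)}$ is
$\lambda^{k\inv\cdot r(x)}(F)$, and integrating over $k$ gives the
required identity. Finally, if $\lambda$ is $K$-invariant, then
\[
\lambda^{k\inv\cdot u}(F)
=\int c(k\inv\cdot s(y))\,\varphi([y])\,d\lambda^u(y),
\]
and Fubini's theorem gives
$\dot\lambda^{[u]}(\varphi)=\int\varphi([y])\,d\lambda^u(y)$.
\end{proof}

\end{document}
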